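\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,esint}

\newcommand{\R}{{\mathbb R}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{The singular set of the thin one-phase problem\\ near the ends of the range of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study minimizers of the thin one-phase functional associated with $(-\Delta)^\alpha$ in $\R^n$, $0<\alpha<1$. Their free boundaries are known to be regular outside a set of dimension at most $n-3$. We lower this bound to $n-7$ when $\alpha$ is close to $1$, and to $n-4$ when $\alpha$ is close to $0$. The first value is the optimal one in the limiting Alt--Caffarelli problem.

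Both results come from a stability inequality for convex functions of the tangential gradient. It holds for every $\alpha$ and requires no regularity of the free boundary.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the size of the singular set in the thin one-phase problem. Write $x=(x',y)\in\R^n\times\R$, fix $\alpha\in(0,1)$ and set $\beta=1-2\alpha$. We consider nonnegative local minimizers, even in $y$, of
\begin{equation}\label{eqFunctional}
\J(v,\Omega):=\int_\Omega |y|^\beta|\nabla v|^2\,dx+m(\{v>0\}\cap\R^n\cap\Omega),
\end{equation}
where $m$ is Lebesgue measure on $\R^n=\R^n\times\{0\}$. The free boundary $F(u)$ of a minimizer $u$ is the boundary in $\R^n$ of $\{u(\cdot,0)>0\}$. The singular set $\Sigma(u)$ consists of the points near which $F(u)$ is not a $C^1$ hypersurface.

Caffarelli, Roquejoffre and Sire \cite{CRS} introduced \eqref{eqFunctional} as a local form of the one-phase problem for $(-\Delta)^\alpha$. Flat free boundaries are regular \cite{DR,DSS}, and in fact $C^\infty$ \cite{Lyu}. Blow-ups are homogeneous by Allen's monotonicity formula \cite{Allen}. The size of $\Sigma(u)$ is therefore decided by the homogeneous minimizers.

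\subsection*{The critical dimension}

A \emph{minimal cone} is a nonzero $\alpha$-homogeneous global minimizer. It is \emph{trivial} if its trace on $\R^n$ is a multiple of $(x'\cdot e)_+^\alpha$ for a unit vector $e$. Let $k^*_\alpha$ be the least $n$ for which there is a nontrivial minimal cone in $\R^{n+1}$. De Silva and Savin \cite{DS} proved that $k^*_{1/2}\ge3$. Engelstein, Kauranen, Prats, Sakellaris and Sire \cite{EKPSS} proved that $k^*_\alpha\geq3$ for all $\alpha$, and hence that $\dim\Sigma(u)\le n-3$. As far as we know, this bound has not been improved for any $\alpha$. Fern\'andez-Real and Ros-Oton \cite{FR} found the second variation at cones with smooth link and ruled out axially symmetric stable cones for $n\le5$. They conjectured that all stable cones are trivial for $n\le6$.

Much more is known about the Alt--Caffarelli functional \cite{AC}, which formally corresponds to $\alpha=1$. Call its critical dimension $k_1^*$. Then $k_1^*\ge4$ by Caffarelli, Jerison and Kenig \cite{CJK}, $k_1^*\ge5$ by Jerison and Savin \cite{JS}, and $k_1^*\le7$ by De Silva and Jerison \cite{DJ}. The recent preprint \cite{OAI} proves that $k_1^*=7$.

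Our main result is the following.

\begin{theorem}[Main Regularity Theorem]\label{theoMain}
There are absolute constants $0<\alpha_0<\alpha_1<1$ with the following property. Set
$$k=7\quad\mbox{if }\alpha_1<\alpha<1,\qquad\qquad k=4\quad\mbox{if }0<\alpha<\alpha_0,$$
and let $u$ be a local minimizer of $\J$ in $B_1\subset\R^{n+1}$. Then:
\begin{enumerate}
\item If $n<k$, then $\Sigma(u)$ is empty.
\item If $n=k$, then $\Sigma(u)$ is locally finite.
\item If $n\ge k$, then $\Sigma(u)$ is $(n-k)$-rectifiable and
$$\mathcal H^{n-k}(\Sigma(u)\cap D)\le C_{n,\alpha,\dist(D,\partial B_1)}\qquad\mbox{for every }D\subset\subset B_1.$$
\end{enumerate}
\end{theorem}

It follows from two classification results for cones.

\begin{theorem}\label{theoOne}
There is $\alpha_1<1$ such that $k^*_\alpha\ge k_1^*$ for all $\alpha\in(\alpha_1,1)$.
\end{theorem}

\begin{theorem}\label{theoZero}
There is $\alpha_0>0$ such that $k^*_\alpha\ge4$ for all $\alpha\in(0,\alpha_0)$.
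\end{theorem}

The preprint \cite{OAI} is used only to insert $k_1^*=7$ in Theorem \ref{theoOne}. With \cite{JS} in its place, Theorem \ref{theoMain} holds with $k=5$ for $\alpha>\alpha_1$.

The statement one would like is $k_\alpha^*=7$ for every $\alpha$, and we fall short of it. We obtain the conjectured lower bound only for $\alpha$ close to $1$. We do not improve on \cite{EKPSS} for $\alpha\in[\alpha_0,\alpha_1]$, and since our thresholds are not explicit, the case $\alpha=1/2$ remains open. Nor do we construct a singular minimizer for any $\alpha<1$.

\subsubsection*{Our approach to regularity}

Let $V$ be the gradient of a minimal cone in the $x'$ variables. We prove a stability inequality whose test functions are built from $G(V)$, with $G$ convex and $1$-homogeneous. For $G(V)=|V|$ it is of the type introduced by Sternberg and Zumbrun \cite{SZ}. See \cite{SV} for boundary reactions, and \cite{FR} for a version with axial symmetry in the present problem. We derive it from an approximation by boundary reaction problems, of the kind studied in \cite{PSS}. This avoids any expansion at the free boundary.

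Theorem \ref{theoOne} is the counterpart of a theorem of Caffarelli and Valdinoci \cite{CV} on nonlocal minimal surfaces, and it also starts from compactness. Compactness shows that in low dimensions the cones approach a half-space solution as $\alpha\to1$. This is not enough, because the flatness threshold in \cite{DSS} depends on $\alpha$. We replace improvement of flatness by a criterion with a dimensional constant. The set where $V$ leaves a circular cone lies close to $F(u)$, where $u$ is much smaller than $|V|$. On such a set the stability inequality and the Caccioppoli inequality are incompatible, so the set is empty.

Theorem \ref{theoZero} is the counterpart of a theorem of Tsiamis \cite{Tsiamis} on stable nonlocal minimal cones in $\R^3$. As in \cite{FR,Tsiamis}, we separate the radial variable with Hardy's inequality. As in \cite{Tsiamis}, the link is in the limit a set of half volume, to be compared with a hemisphere. The use of the nonlocal interaction between different directions of the gradient goes back to \cite{CSV}. The kernel in the second variation formula of \cite{FR} depends on the unknown cone, so we work with explicit kernels on the whole sphere instead. The test function $|V|-p\cdot V$, with $p$ the mean direction of $V$, then handles almost flat cones and all other cones at once.

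Section \ref{secPrelim} collects known results, and Section \ref{secStability} contains the stability inequality and the flatness criterion. In Section \ref{secCompactness} we study the limit $\alpha\to1$. Theorems \ref{theoOne} and \ref{theoZero} are proved in Sections \ref{secOne} and \ref{secZero}.

\subsubsection*{Notation}

Balls $B_r(x_0)$ lie in $\R^{n+1}$ and are centered on $\R^n$, and $B_r'(x_0):=B_r(x_0)\cap\R^n$. We write $S:=\partial B_1$ and
$$d\omega:=(1-\alpha)|y|^\beta\,dx,\qquad d\sigma:=(1-\alpha)|y|^\beta\,d\mathcal H^n,\qquad \LL v:=|y|^{-\beta}\dive(|y|^\beta\nabla v).$$
Sobolev spaces in $\R^{n+1}$ are taken with respect to $\omega$. Given a minimizer $u$, we set
$$f:=u(\cdot,0),\qquad V:=\nabla_{x'}u,\qquad N:=V/|V|,\qquad \rho(x):=\dist(x,F(u)).$$
From now on we divide all minimizers by $\sqrt{1-\alpha}$, so that $\J$ denotes the functional \eqref{eqFunctional} with $d\omega$ in place of $|y|^\beta dx$. This does not change free boundaries.

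\section{Preliminaries}\label{secPrelim}

We begin with the known results that we use. References to \cite{EKPSS} follow the numbering of the arXiv version.

\begin{theorem}\label{theoKnown}
Let $u$ be a minimal cone.
\begin{enumerate}[P1:]
\item (\cite{CRS}, \cite[Section 3]{EKPSS}) $u\in C^\alpha_\loc$ and $\LL u\ge0$. Moreover, $\LL u=0$ in $\{u>0\}$, and this set contains $\{y\ne0\}$.
\item (\cite[Appendix B]{EKPSS}) $u(\cdot,y)=P_y*f$, where $P_y(\xi)=c_{n,\alpha}|y|^{2\alpha}(|\xi|^2+y^2)^{-\frac n2-\alpha}$ has integral $1$. In particular $(-\Delta)^\alpha f=0$ in $\{f>0\}$, by \cite{CS}.
\item (\cite[Theorem 4.1 and Section 5.2]{EKPSS}) $\J(u,B_r(x_0))\ge\frac12m(B_r')$ for all $x_0\in F(u)$ and $r>0$.
\item (\cite[Theorem 1.1]{EKPSS}) If $n=3$, then $\Sigma(u)\subset\{0\}$.
\end{enumerate}
\end{theorem}

Property P3 holds because the Allen--Weiss energy is nondecreasing, is at most $r^{-n}\J(u,B_r(x_0))$, and has limit at least $m(B_1')/2$ as $r\to0$.

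\begin{theorem}[{\cite[Theorem 1.2 and Section 5]{EKPSS}}]\label{theoReduction}
If $k\le k^*_\alpha$, then the three conclusions of Theorem \ref{theoMain} hold for every local minimizer of $\J$ in $B_1$.
\end{theorem}

The classical problem enters through the next statement.

\begin{theorem}\label{theoClassical}
Let $n<k_1^*$, and let $f\geq0$ be a global minimizer of $\int|\nabla f|^2\,dm+m(\{f>0\})$ in $\R^n$ with $0\in\partial\{f>0\}$. Then $f=(x'\cdot e)_+$ for a unit vector $e$. Moreover, $k_1^*=7$.
\end{theorem}

The last assertion is \cite[Theorem 1.1]{OAI}. The first is a standard consequence of the monotonicity formula of Weiss \cite{Weiss}. Indeed, the blow-ups and blow-downs of $f$ are half-space solutions, so its Weiss energy is constant and $f$ is itself homogeneous.

We also use some linear theory. Solutions of $\LL v=0$ are analytic in $\{y\ne0\}$ and satisfy the Harnack inequality \cite{FKS}. Even solutions are smooth across $\R^n$ \cite{STV}. On balls and spheres centered on $\R^n$, solutions have the mean value property with respect to $\omega$ and $\sigma$ \cite[Section 7.1]{EKPSS}.

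\begin{lemma}[Caccioppoli inequality]\label{lemCacc}
Let $u$ be a global minimizer. Let $\psi$ be even, bounded, compactly supported and locally Lipschitz in $\{y\ne0\}$, with $u|\nabla\psi|\in L^2(\omega)$. Then
$$\int\nabla u\cdot\nabla(u\psi)\,d\omega=0\qquad\mbox{and}\qquad\int|\nabla u|^2\psi^2\,d\omega\le4\int u^2|\nabla\psi|^2\,d\omega.$$
\end{lemma}

\begin{proof}
The function $u\psi$ is even and belongs to $H^1$ on each half-space, so it belongs to $H^1$. For small $|t|$, the trace of $u+tu\psi$ has the same positivity set as $f$. This gives the identity. The inequality follows by applying the identity to $\psi^2$.
\end{proof}

\begin{lemma}\label{lemQuotient}
If $u$ is a minimal cone, then $V/u$ extends continuously to $\R^{n+1}\setminus F(u)$. If $\xi\in\R^n$, $\xi\cdot V\ge0$ and $\xi\cdot V\not\equiv0$, then $\xi\cdot V/u>0$ on this set.
\end{lemma}

\begin{proof}
On the connected set $\{u>0\}$ we have $\LL V=0$, and both claims follow from continuity and the Harnack inequality. The remaining points lie in the interior of $\{f=0\}$. Near such a point,
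\begin{equation}\label{eqZeroSide}
|y|^{-2\alpha}u(x',y)=c_{n,\alpha}\int\frac{f(z)\,dz}{(|x'-z|^2+y^2)^{\frac n2+\alpha}}
\end{equation}
is smooth and positive. Its derivative in the direction $\xi$ is the same integral with $f$ replaced by $\partial_\xi f$. Under our assumption $\partial_\xi f$ is a nonzero nonnegative measure.
\end{proof}

\section{Stability inequality and some consequences}\label{secStability}

\subsection{Convex functions of the gradient}

Let $G:\R^n\to[0,\infty)$ be convex, positively $1$-homogeneous, and $C^1$ away from the origin. Since $\LL V=0$ in $\{y\ne0\}$, the distribution
$$\mu_G:=(1-\alpha)\dive\big(|y|^\beta\nabla G(V)\big)$$
is a nonnegative measure on $\{y\ne0\}$. Integrals against $\mu_G$ are always taken over this set. Where $G(V)$ is smooth we have $d\mu_G=\LL G(V)\,d\omega$. For instance,
\begin{equation}\label{eqModulus}
\LL|V|=|V||\nabla N|^2\qquad\mbox{in }\{y\ne0,\ V\ne0\}.
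\end{equation}

\begin{proposition}\label{propoStability}
Let $u$ be a minimal cone, let $G$ be as above, let $p\in\R^n$ and set $W:=G(V)+p\cdot V$. Let $\varphi\in C_c^\infty(\R^{n+1}\setminus\{0\})$ be radial, and let $\zeta\in H^1$ be even with compact support in $\{y\ne0\}$. Then
\begin{equation}\label{eqStability}
\int G(V)\varphi^2\,d\mu_G\le\int W^2|\nabla\varphi|^2\,d\omega+\int\nabla\zeta\cdot\nabla(\zeta+2W\varphi)\,d\omega .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: approximation.} Fix a ball $B=B_R$ containing the supports of $\varphi$ and $\zeta$. Let $\Theta$ be smooth and nondecreasing, with $\Theta=0$ on $(-\infty,0]$ and $\Theta=1$ on $[1,\infty)$. Let $u_\varepsilon$ minimize
$$\J_\varepsilon(v):=\int_B|\nabla v|^2\,d\omega+\int_{B'}\Theta(v/\varepsilon)\,dm$$
among even functions in $u+H_0^1(B)$. By truncation, $0\le u_\varepsilon\le\max_{\overline B}u$. Along a subsequence, $u_\varepsilon$ converges weakly in $H^1(B)$ to some $v$, and the traces converge almost everywhere. Then
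$$\J(v,B)\le\liminf\J_\varepsilon(u_\varepsilon)\le\limsup\J_\varepsilon(u_\varepsilon)\le\J(u,B)\le\J(v,B).$$
Both terms of the energy are lower semicontinuous, so both converge, and $u_\varepsilon\to v$ strongly in $H^1(B)$. Extended by $u$, the function $v$ minimizes $\J$ in $B_{2R}$. It is therefore analytic in $B_{2R}\cap\{y\ne0\}$, and so $v=u$. Thus $u_\varepsilon\to u$ in $H^1(B)$ and in $C^\infty_\loc(B\cap\{y\ne0\})$.

\emph{Step 2: the inequality for $u_\varepsilon$.} In this step $V$, $N$, $W$ and $\mu_G$ refer to $u_\varepsilon$, and $G$ stands for $G(V)$. Consider the second variation
$$Q(a,b):=\int_B\nabla a\cdot\nabla b\,d\omega+\frac1{2\varepsilon^2}\int_{B'}\Theta''(u_\varepsilon/\varepsilon)\,ab\,dm .$$
For even $\psi\in H^1$ with compact support in $B$, minimality gives $Q(\psi,\psi)\ge0$. The function $V$ is continuous in $B$ \cite[Lemma 4.5]{CabreSire}. Taking difference quotients in $x'$, we find that $V\in H^1_\loc(B)$ and $Q(V_i,\psi)=0$ for $1\le i\le n$.

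Suppose also that $\psi$ is continuous and nonnegative. Let $G_\delta$ be a mollification of $G$. Test the equation of $V_i$ with $\partial_iG_\delta(V)\psi$ and sum over $i$. Since $G_\delta$ is convex and $\xi\cdot DG_\delta(\xi)=G(\xi)+O(\delta)$, letting $\delta\to0$ gives Kato's inequality
\begin{equation}\label{eqKato}
Q(G,\psi)\le-\int\psi\,d\mu_G .
\end{equation}
Write $V_p:=p\cdot V$. For any even $\varphi\in C^\infty_c(B)$, the equation $Q(V_p,\cdot)=0$ gives
$$Q(W\varphi,W\varphi)=\int W^2|\nabla\varphi|^2\,d\omega+Q(G,G\varphi^2)+R_\varepsilon,$$
where
$$R_\varepsilon:=Q(G,V_p\varphi^2)-Q(V_p,G\varphi^2)=\int(V_p\nabla G-G\nabla V_p)\cdot\nabla\varphi^2\,d\omega .$$
Now expand $Q(W\varphi+\zeta,W\varphi+\zeta)\ge0$ and use \eqref{eqKato} with $\psi=G\varphi^2$. We obtain \eqref{eqStability} for $u_\varepsilon$, with $R_\varepsilon$ added on the right.

\emph{Step 3: the limit.} By Step 1, the two integrals on the right of \eqref{eqStability} converge, and the left-hand side is lower semicontinuous. It remains to show that $R_\varepsilon\to0$.

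Apply Step 2 with $G(\xi)=|\xi|$, $p=0$ and $\zeta=0$. By \eqref{eqModulus}, $|V_\varepsilon||\nabla N_\varepsilon|$ is bounded in $L^2_\loc(B,\omega)$. The integrand of $R_\varepsilon$ is at most $C|V_\varepsilon|\cdot|V_\varepsilon||\nabla N_\varepsilon|$, and $V_\varepsilon$ converges in $L^2(\omega)$. So the integrands are equi-integrable. They converge at every point where $y\ne0$ and $V\ne0$, which is almost everywhere by analyticity. Their limit is zero, because $\varphi$ is radial and $V_p$ and $G(V)$ are homogeneous of the same degree.
\end{proof}

\subsection{A flatness criterion independent of $\alpha$}

\begin{lemma}\label{lemEmpty}
There is $\varepsilon_0=\varepsilon_0(n)>0$ with the following property. Let $u$ be a minimal cone with $V\ne0$ in $\{y\ne0\}$, and let $c\in[\frac12,1)$. If
$$u\le\varepsilon_0(1-c)|V|\qquad\mbox{on }E:=S\cap\{y\ne0,\ N_n<c\},$$
then $E$ is empty.
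\end{lemma}

\begin{proof}
Let $h(t):=(c-t)^2/(1-t)$ for $t<c$, and $h(t):=0$ for $t\geq c$. This function is convex and $C^1$. For $-1\le t<c$ we have
$$h-th'=\frac{(c-t)(c+(1-2c)t)}{(1-t)^2}\ge0,\qquad\frac{(h')^2}{hh''}=\frac{(2-t-c)^2}{2(1-c)^2}\le\frac9{2(1-c)^2}.$$
Hence $(r,t)\mapsto rh(t/r)$ is convex, and it is nondecreasing in $r$ for $r\ge|t|$. It follows that $G(\xi):=|\xi|h(\xi_n/|\xi|)$ is convex. Set $\eta:=h(N_n)$, so that $G(V)=|V|\eta$. Where $N_n<c$,
$$\LL G(V)=(h-N_nh')\,\LL|V|+|V|h''|\nabla N_n|^2\ge|V|h''|\nabla N_n|^2,$$
and therefore $G(V)\,\LL G(V)\ge\frac29(1-c)^2|V|^2|\nabla\eta|^2$. Elsewhere $\eta$ and $\nabla\eta$ vanish. Define
$$I:=\int_S|V|^2\eta^2\,d\sigma<\infty,\qquad D:=\int_S|V|^2|\nabla\eta|^2\,d\sigma .$$
Fix a nonzero radial $\varphi\in C_c^\infty(B_2\setminus \overline{B_1})$. By homogeneity, each integral below splits into an integral on $S$ and a radial integral that does not depend on $\alpha$. Proposition \ref{propoStability} with $p=0$ and $\zeta=0$ gives
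$$(1-c)^2D\le C_nI .$$
In particular $D<\infty$, so Lemma \ref{lemCacc} applies to $\psi=\eta\varphi$. It gives
$$I\le C_n\int_Su^2(\eta^2+|\nabla\eta|^2)\,d\sigma\le C_n\varepsilon_0^2(1-c)^2(I+D)\le C_n\varepsilon_0^2I .$$
For small $\varepsilon_0$ we conclude that $I=0$. Since $\eta$ is continuous in $\{y\ne0\}$, the set $E$ is empty.
\end{proof}

\begin{proposition}\label{propoCriterion}
Let $u$ be a minimal cone such that
\begin{equation}\label{eqLower}
u\le2\rho|V|\qquad\mbox{in }\{y\ne0\}.
\end{equation}
If $N_n\ge\frac12$ on $S\cap\{y\ne0,\ \rho\ge\varepsilon_0/4\}$, then $u$ is trivial.
\end{proposition}

\begin{proof}
By \eqref{eqLower}, $V\ne0$ in $\{y\ne0\}$. Lemma \ref{lemEmpty} with $c=\frac12$ shows that $c_*:=\inf N_n\ge\frac12$.

Suppose that $N$ is not constant, so that $c_*<1$. For each unit vector $e\in\R^n$ we have $V_n-c_*\,e\cdot V\ge0$. This function is not identically zero, since otherwise $|V|\le e\cdot V$ and $N\equiv e$. By Lemma \ref{lemQuotient},
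$$(e_n-c_*e)\cdot V/u>0\qquad\mbox{on }\R^{n+1}\setminus F(u),\mbox{ for every unit vector }e.$$
Thus $V/u$ does not vanish there, $N$ extends continuously to $\R^{n+1}\setminus F(u)$, and $N_n>c_*$ on this set.

Let $\delta:=\varepsilon_0(1-c_*)/4$. By compactness, there is $c\in(c_*,\frac{1+c_*}2]$ such that $N_n\ge c$ on $S\cap\{\rho\ge\delta\}$. On $S\cap\{y\neq0,\ N_n<c\}$ we then have $u\le2\delta|V|\le\varepsilon_0(1-c)|V|$. Lemma \ref{lemEmpty} gives $N_n\ge c$ everywhere, which contradicts the definition of $c_*$.

So $N$ is a constant vector $e$, and $f$ is a nondecreasing function of $x'\cdot e$. By homogeneity, $u$ is trivial.
\end{proof}

\section{Compactness of minimizers as $\alpha\to1$}\label{secCompactness}

In this section $\alpha\in[\frac12,1)$ and all constants depend only on $n$. Let $\mathcal M_\alpha$ be the family of functions $r^{-\alpha}u(x_0+rx)$, where $u$ is a minimal cone, $x_0\in F(u)$ and $r>0$. These are global minimizers satisfying P1--P3, with $0$ on their free boundary. Note that
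$$(1-\alpha)\int_{-r}^r|y|^\beta\,dy=r^{2-2\alpha}.$$
Hence $\omega(B_r)$ is comparable to $r^{n+2-2\alpha}$, and $\omega$ converges weakly to $m$ as $\alpha\to1$.

\subsection{Uniform bounds}

The following estimates are known for each $\alpha$ \cite{CRS,EKPSS}. We need them with uniform constants.

\begin{lemma}\label{lemUniform}
Let $u\in\mathcal M_\alpha$ and $d(x'):=\dist(x',\{f=0\})$.
\begin{enumerate}[i)]
\item $|D^kf|\le Cd^{\alpha-k}$ in $\{f>0\}$ for $k=0,1,2$. Moreover, $[f]_{C^\alpha(\R^n)}\le C$ and $|u(x',y)-f(x')|\le C|y|^\alpha$.
\item $\J(u,B_r(x_0))\le Cr^{-2}\int_{B_{2r}(x_0)}u^2\,d\omega$ for all $x_0\in\R^n$ and $r>0$.
\item $\int_{B_r(x_0)}u^2\,d\omega\ge C^{-1}r^{n+2}$ for all $x_0\in F(u)$ and $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $f(x_0)=0$, and let $a(r)$ be the $\sigma$-mean of $u$ on $\partial B_r(x_0)$. Let $h$ solve $\LL h=0$ in $B_r(x_0)$ with $h=u$ on the boundary. Minimality gives $\int_{B_r(x_0)}|\nabla(u-h)|^2\,d\omega\le m(B_r')$. The mean of $h$ on $\partial B_{r/2}(x_0)$ is $a(r)$. Integrating along rays,
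$$|a(r)-a(r/2)|\le Cr\fint_{B_r(x_0)}|\nabla(u-h)|\,d\omega\le Cr^\alpha .$$
Since $a(0^+)=0$, summing over dyadic radii gives $a(r)\le Cr^\alpha$. As $u$ is a nonnegative subsolution, for $z\in\R^n$ and $r=|z-x_0|$ we get
$$f(z)\le\fint_{B_r(z)}u\,d\omega\le C\fint_{B_{2r}(x_0)}u\,d\omega\le Cr^\alpha .$$
Thus $f\le Cd^\alpha$. Because $\int P_1(\xi)|\xi|^\alpha d\xi\le C$, property P2 gives $u\le C(d^\alpha+|y|^\alpha)$.

If $f(z_0)>0$, the mean value property gives $f(z)=\int\theta(x-z)u(x)\,d\omega(x)$ for $z\in\R^n$ near $z_0$. Here $\theta$ is a smooth radial bump supported in $B_{d(z_0)/2}$ with $\int\theta\,d\omega=1$. Differentiating in $z$ proves the bounds for $k=1,2$. The H\"older bound follows from the cases $k=0,1$, and the last bound then follows from P2.

ii) Let $\varphi$ be a standard cutoff between $B_r(x_0)$ and $B_{2r}(x_0)$. Lemma \ref{lemCacc} bounds the gradient term. It also shows that replacing $u$ by $(1-\varphi)u$ increases the Dirichlet energy by exactly $\int u^2|\nabla\varphi|^2d\omega$. By minimality, this quantity is at least $m(\{f>0\}\cap B_r'(x_0))$.

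iii) Combine ii) with P3.
\end{proof}

\subsection{Compactness}

Let $\Pi:=\{x_n=y=0\}$.

\begin{proposition}\label{propoCompactness}
Let $n<k_1^*$, $\alpha_j\to1$ and $u_j\in\mathcal M_{\alpha_j}$. After passing to a subsequence and rotating $\R^n$, we have $F(u_j)\to\Pi$ locally in the Hausdorff distance, and
\begin{equation}\label{eqLogGradient}
\frac{V_j}{u_j}\longrightarrow\frac{e_n}{\dist(x,\Pi)}
\end{equation}
uniformly on $K\cap\{y\ne0\}$, for every compact set $K$ disjoint from $\Pi$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemUniform} i), we may assume that $f_j\to f$ locally uniformly, with $f$ Lipschitz and $f(0)=0$. Moreover,
\begin{equation}\label{eqLTwo}
\int_{B_r(x_0)}u_j^2\,d\omega_j\to\int_{B_r'(x_0)}f^2\,dm .
\end{equation}
Part iii) of the lemma now gives $0\in\partial\{f>0\}$, and part ii) shows that the energies of the $u_j$ are locally bounded.

\emph{The limit is a minimizer.} Let $v\ge0$ satisfy $v-f\in H^1_0(B_R')$, and regard $v$ as a function independent of $y$. Let $\varphi=\varphi_1(x')\varphi_2(y)$ be an even cutoff with values in $[0,1]$. We take $\varphi_1=1$ on $B_R'$, $\varphi_1$ supported in $B'_{R+\delta}$, and $\varphi_2=1$ on $[-1,1]$. Then
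$$\int(v-u_j)^2|\nabla\varphi|^2\,d\omega_j\to0,$$
because $v=f$ where $\nabla\varphi_1\ne0$, and the weights tend to zero where $\varphi_2'\ne0$. Compare $u_j$ with $\varphi v+(1-\varphi)u_j$ and use the convexity of $|\cdot|^2$. We get
\begin{multline*}
\int\varphi|\nabla u_j|^2\,d\omega_j+m(\{f_j>0\}\cap B_R')\\
\le\int\varphi_1|\nabla v|^2\,dm+m(\{v>0\}\cap B_R')+m(B'_{R+\delta}\setminus B_R')+o(1).
\end{multline*}
The averages $\bar u_j(x'):=(1-\alpha_j)\int_{-1}^1u_j(x',y)|y|^{\beta_j}dy$ converge locally uniformly to $f$. By Jensen's inequality, the first integral on the left is at least $\int\varphi_1|\nabla\bar u_j|^2dm$. Letting $j\to\infty$ and then $\delta\to0$, we see that $f$ is a global minimizer of the Alt--Caffarelli functional. By Theorem \ref{theoClassical}, $f=(x_n)_+$ after a rotation.

\emph{The free boundaries converge.} On compact subsets of $\{x_n>0\}$ we have $f_j>0$ for large $j$. Suppose that $B_{2r}'(x_0)\subset\{x_n<0\}$. By \eqref{eqLTwo} and Lemma \ref{lemUniform} iii), $F(u_j)$ does not meet $B_r'(x_0)$ for large $j$. By part ii), $m(\{f_j>0\}\cap B_r'(x_0))\to0$. Hence $f_j\equiv0$ in $B_r'(x_0)$ for large $j$. It follows that $F(u_j)\to\Pi$.

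\emph{The gradients converge.} The kernel $P_y$ makes sense for $\alpha=1$, and the corresponding extension of $(x_n)_+$ is
$$U=\tfrac12\Big(x_n+\sqrt{x_n^2+y^2}\Big),\qquad\mbox{with}\qquad \frac{\nabla_{x'}U}U=\frac{e_n}{\dist(x,\Pi)}.$$
It suffices to prove \eqref{eqLogGradient} near each point outside $\Pi$. We use P2, the bound $f_j\le C|x'|^{\alpha_j}$ and dominated convergence.

Near a point with $y\ne0$, the functions $u_j$ and $V_j$ converge uniformly to $U$ and $\nabla_{x'}U$. The same holds near a point with $y=0$ and $x_n>0$. Indeed, $f_j\to f$ in $C^1$ near such a point by Lemma \ref{lemUniform} i), and we can split $f_j$ with a cutoff. Near a point with $y=0$ and $x_n<0$, the traces $f_j$ vanish. Then \eqref{eqZeroSide} shows that $|y|^{-2\alpha_j}u_j$ converges in $C^1$ to the positive function $y^{-2}U$. In each case \eqref{eqLogGradient} follows.
\end{proof}

\section{Full regularity in $\R^{6+1}$ for $\alpha$ close to $1$}\label{secOne}

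We first apply Proposition \ref{propoCompactness} at every point and scale.

\begin{lemma}\label{lemLower}
If $n<k_1^*$ and $\alpha$ is close enough to $1$, then every minimal cone satisfies \eqref{eqLower}.
\end{lemma}

\begin{proof}
Otherwise \eqref{eqLower} fails at points $x_j$ for a sequence of cones with $\alpha_j\to1$. Rescale around a free boundary point nearest to $x_j$. We obtain $u_j\in\mathcal M_{\alpha_j}$ and points, still called $x_j$, in $\{y\ne0\}$ with
$$|x_j|=\dist(x_j,F(u_j))=1,\qquad |V_j(x_j)|<\tfrac12u_j(x_j).$$
By Proposition \ref{propoCompactness}, along a subsequence $\dist(x_j,\Pi)\to1$, and therefore $|V_j(x_j)|/u_j(x_j)\to1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoOne}]
Since $k_1^*\le 7$, it suffices to treat a fixed $n<k_1^*$. Suppose that $u_j$ are nontrivial minimal cones with $\alpha_j\to1$. By Lemma \ref{lemLower}, they satisfy \eqref{eqLower} for large $j$. Apply Proposition \ref{propoCompactness}. For large $j$, every point of $S$ with $\rho_j\ge\varepsilon_0/4$ is at distance at least $\varepsilon_0/8$ from $\Pi$. By \eqref{eqLogGradient}, $N_j\cdot e_n\ge\frac12$ at all such points with $y\neq0$. Since $\varepsilon_0$ does not depend on $\alpha$, Proposition \ref{propoCriterion} shows that $u_j$ is trivial, a contradiction.
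\end{proof}

\section{Full regularity in $\R^{3+1}$ for $\alpha$ close to $0$}\label{secZero}

In this section $n=3$, $\alpha\le\frac14$ and $u$ is a minimal cone. Inequality \eqref{eqStability} is unchanged if $u$ is multiplied by a constant, so we normalize $u$ by
$$\max_{S^2}f=1,\qquad\mbox{where }S^2:=S\cap\R^3.$$
Let $\Omega:=S^2\cap\{f>0\}$. By P4, $\partial\Omega$ is a finite union of closed $C^1$ curves. By P1 and interior estimates, $|\nabla f|\le C_u\dist(\cdot,\partial\Omega)^{\alpha-1}$ on $\Omega$. Hence $f\in W^{1,1}(S^2)$ and $V=P_y*\nabla f$. For $z\in S^2$ we write
$$v:=\nabla f=\alpha fz+\nabla_{S^2}f,\qquad g:=|v|,\qquad\nu:=v/g,\qquad M:=\int_{S^2}g .$$
On $\Omega$ the function $g$ is smooth and positive, and outside $\Omega$ it vanishes almost everywhere. We will bound $M$ from above by stability and from below by the isoperimetric inequality.

\subsection{The stability inequality on the sphere}

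For $-1\le t<1$, let $k(\tau,t):=(2\cosh\tau-2t)^{-\frac32-\alpha}$ and
$$K_\alpha(t):=\int_\R\cosh(\tau/2)\,k(\tau,t)\,d\tau,\qquad T_\alpha(t):=\frac14\int_\R\tau\sinh(\tau/2)\,k(\tau,t)\,d\tau .$$
For $z\in\Omega$ we define
$$\gamma(z):=\int_{S^2}K_\alpha(z\cdot z')\big(g(z')-\nu(z)\cdot v(z')\big)\,dz'\ge0 .$$
For $p\in\R^3$ with $|p|\le1$ we set $w_p:=g-p\cdot v\ge0$.

\begin{proposition}\label{propoSphere}
For all $p,q\in\R^3$ with $|p|,|q|\le1$,
\begin{equation}\label{eqSphere}
\int_\Omega w_q\,\gamma\le X_p:=\iint_{S^2\times S^2}T_\alpha(z\cdot z')\,w_p(z)w_p(z')\,dz\,dz'<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Let $S_+:=S\cap\{y>0\}$. We identify functions on $S_+$ with their even $(\alpha-1)$-homogeneous extensions. For such functions, $-\LL$ corresponds to the form
$$\langle a,b\rangle:=\int_{S_+}\big(\nabla_Sa\cdot\nabla_Sb+(1-\alpha)(2-\alpha)ab\big)\,d\sigma .$$
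Let $\mu\ge0$ be the measure on $S_+$ given by $\langle|V|,\psi\rangle=-\int\psi\,d\mu$ for $\psi\in C_c^\infty(S_+)$. For $w\in L^1(S^2)$, let $\bar w$ be the Poisson extension of $|x'|^{\alpha-1}w(x'/|x'|)$. Thus $Y:=\bar g\ge|V|$ and $\bar w_p=Y-p\cdot V$.

Write $\partial_y^\beta:=\lim_{y\searrow0}(1-\alpha)y^\beta\partial_y$. The formula for $P_y$ shows that, at points where the datum $a$ is smooth,
\begin{equation}\label{eqNeumann}
\partial_y^\beta(P_y*a)(z)=\mathfrak c\ {\rm p.v.}\!\int_{\R^3}\frac{a(\xi)-a(z)}{|z-\xi|^{3+2\alpha}}\,d\xi,\qquad\mathfrak c:=2\alpha(1-\alpha)c_{3,\alpha}.
\end{equation}

\emph{Step 1: we show that $Y\in L^2(\sigma)$ and}
\begin{equation}\label{eqLifted}
\int_{S_+}\bar w_q\,d\mu\le\frac14\int_{S_+}\bar w_p^{\,2}\,d\sigma .
\end{equation}
For $\delta\in(0,1)$, let $Y_\delta$ equal $|V|$ on $S_+\cap\{y\le\delta\}$ and solve $\LL Y_\delta=0$ on the cap $S_+\cap\{y>\delta\}$. By the maximum principle, $|V|\le Y_\delta\le Y$, and $Y_\delta$ increases as $\delta\searrow0$. The limit is a solution lying above $|V|$. By the maximum principle again, it lies above the Poisson extension of $\chi|\nabla f|$ for every $\chi\in C_c(\{f>0\})$ with $0\le\chi\le1$. Hence the limit is $Y$.

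Let $\zeta_\delta:=Y_\delta-|V|$. Apply Proposition \ref{propoStability} with $G(\xi)=|\xi|-q\cdot\xi$, $W=|V|-p\cdot V$ and $\zeta=\zeta_\delta\varphi$. Since $\varphi$ is radial and $\zeta_\delta$ and $W$ are homogeneous of the same degree, the last integral in \eqref{eqStability} equals
$$\int(\zeta_\delta^2+2\zeta_\delta W)|\nabla\varphi|^2\,d\omega+\int\nabla(\zeta_\delta+2W)\cdot\nabla(\zeta_\delta\varphi^2)\,d\omega .$$
The second term is $-\int\zeta_\delta\varphi^2\,d\mu_G$, because $\zeta_\delta+W$ is a solution over the cap. In polar coordinates we obtain
$$\int_0^\infty\varphi^2\,dr\int_{S_+}(Y_\delta-q\cdot V)\,d\mu\le\int_0^\infty(\varphi')^2r^2\,dr\int_{S_+}(Y_\delta-p\cdot V)^2\,d\sigma .$$
The infimum of $\int(\varphi')^2r^2dr/\int\varphi^2dr$ is the Hardy constant $\frac14$. This proves \eqref{eqLifted} with $Y_\delta$ in place of $Y$. Taking $p=q=0$,
$$\langle\zeta_\delta,\zeta_\delta\rangle=\int\zeta_\delta\,d\mu\le\frac12\int_{S_+}(|V|^2+\zeta_\delta^2)\,d\sigma .$$
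As $(1-\alpha)(2-\alpha)>1$, the functions $\zeta_\delta$ are bounded in $H_0^1(S_+,\sigma)$. So $\zeta_0:=Y-|V|$ belongs to this space, and \eqref{eqLifted} follows by letting $\delta\to0$.

\emph{Step 2: the left-hand side of \eqref{eqLifted}.} Let $w\in C_c^\infty(\Omega)$ be nonnegative. Then $\langle\zeta_0,\bar w\rangle=0$. Write $\bar w=\theta\bar w+(1-\theta)\bar w$, where $\theta$ is a cutoff that equals $1$ near the support of $w$ and is supported where $V$ is smooth and nonzero. The function $\psi:=(1-\theta)\bar w$ is nonnegative and continuous, and it vanishes on $S^2$. Approximating it by $(\psi-\delta)_+$ gives $\langle\zeta_0,\psi\rangle=\int\psi\,d\mu$. For $\theta\bar w$ we integrate by parts. Altogether,
$$\int_{S_+}\bar w\,d\mu=\int_\Omega w\,\partial_y^\beta\zeta_0 .$$
Near $z\in\Omega$, the functions $V$ and $|V|$ are smooth and even in $y$, so $\partial_y^\beta$ annihilates them. Hence
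$$\partial_y^\beta\zeta_0(z)=\partial_y^\beta\big(Y-\nu(z)\cdot V\big)(z)=\mathfrak c\,\gamma(z).$$
The last equality is \eqref{eqNeumann}, in the coordinates $\xi=e^\tau z'$, for the datum $|\nabla f|-\nu(z)\cdot\nabla f$, which vanishes at $z$. By monotone convergence, the left-hand side of \eqref{eqLifted} equals $\mathfrak c\int_\Omega w_q\gamma$.

\emph{Step 3: the right-hand side of \eqref{eqLifted}.} Let $w\in C^\infty(S^2)$. For $\lambda$ near $\frac12$, let $w^\lambda$ be the Poisson extension of $|x'|^{\alpha-\frac32+\lambda}w(x'/|x'|)$, so that $w^{1/2}=\bar w$. On $S_+$ it is an eigenfunction of the weighted spherical Laplacian, with $\Delta_\sigma w^\lambda=((\frac32-\alpha)^2-\lambda^2)w^\lambda$. Green's formula and \eqref{eqNeumann} give
\begin{align*}
\Big(\lambda^2-\frac14\Big)\int_{S_+}w^\lambda\bar w\,d\sigma&=\int_{S^2}w\,\partial_y^\beta(w^\lambda-\bar w)\\
&=\mathfrak c\iint w(z)w(z')\int_\R\Big(\cosh\lambda\tau-\cosh\frac\tau2\Big)k(\tau,z\cdot z')\,d\tau\,dz\,dz' .
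\end{align*}
Differentiating at $\lambda=\frac12$, we find
$$\frac14\int_{S_+}\bar w^2\,d\sigma=\mathfrak c\iint T_\alpha(z\cdot z')\,w(z)w(z')\,dz\,dz'.$$
Both sides are integrals of $w(z)w(z')$ against nonnegative symmetric kernels. These kernels therefore agree, and the identity holds for every nonnegative $w\in L^1(S^2)$. So the right-hand side of \eqref{eqLifted} equals $\mathfrak cX_p$.
\end{proof}

\subsection{Estimates for the kernels}

Below, $o(1)$ denotes a quantity that tends to $0$ as $\alpha\to0$, uniformly in $u$, $t$ and $z$. We write $T_\alpha*w(z):=\int_{S^2}T_\alpha(z\cdot z')w(z')\,dz'$.

\begin{lemma}\label{lemKernels}
We have
$$K_\alpha\ge\frac12-o(1),\qquad T_\alpha\le\Big(\frac14+o(1)\Big)K_\alpha,\qquad\sup_\Omega|T_\alpha*v|\le\frac{2\pi}3+o(1).$$
\end{lemma}

\begin{proof}
Let $s:=(1-t)/2\in(0,1]$, so that $2\cosh\tau-2t=4\sinh^2(\tau/2)+4s$. Substituting $r=2\sinh(\tau/2)$ gives
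$$K_\alpha=\kappa_\alpha(4s)^{-1-\alpha},\qquad\kappa_\alpha:=\int_\R(1+r^2)^{-\frac32-\alpha}\,dr\to2 .$$
This proves the first bound. For $\alpha=0$ we compute $T_0$ by parts. With $\phi(\tau):=\cosh(\tau/2)(\sinh^2(\tau/2)+s)^{-1/2}$ we have $\phi'=-4(1-s)\sinh(\tau/2)\,k$, and hence
\begin{equation}\label{eqTZero}
T_0=\frac1{16(1-s)}\int_\R(\phi-1)\,d\tau=\frac{-\log s}{8(1-s)}=\frac18\sum_{i\ge0}\frac{(1-s)^i}{i+1}.
\end{equation}
Since $-s\log s\le1-s$, we get $T_0\le1/(8s)$. Therefore
$$T_\alpha\le(4s)^{-\alpha}T_0\le\frac{K_\alpha}{2\kappa_\alpha},$$
which is the second bound.

For the third, fix $z\in\Omega$ and a unit vector $\xi\in\R^3$. Let $\xi^T(z')$ be the component of $\xi$ tangent to $S^2$ at $z'$, and let $t=z\cdot z'$. Integrating by parts,
$$\xi\cdot T_\alpha*v(z)=\alpha\int_{S^2}T_\alpha\,f\,\xi\cdot z'\,dz'-\int_{S^2}\Big(f-\frac12\Big)\dive_{S^2}(T_\alpha\xi^T)\,dz' .$$
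By \eqref{eqTZero}, $T_0\ge\frac18$ and $0<T_0'\le1/(16s)$, where the derivative is taken in $t$. Also $0<T_\alpha'\le2(4s)^{-\alpha}T_0'$. By dominated convergence, $T_\alpha\to T_0$ in $W^{1,1}(S^2)$. Since $0\le f\le1$, it follows that
$$|\xi\cdot T_\alpha*v(z)|\le\frac12\int_{S^2}|\dive_{S^2}(T_0\xi^T)|\,dz'+o(1).$$

If $\xi=z$, the divergence is $((1-t^2)T_0)'$. The function $(1-t^2)T_0=-\frac12s\log s$ rises from $0$ to $1/(2e)$ and then falls back to $0$. So half of the integral equals $\pi/e$.

If $\xi\perp z$, the divergence is $-(\xi\cdot z')(tT_0'+2T_0)$. The second factor is positive: this is clear for $t\ge0$, and for $t<0$ we have $T_0'\le\frac18$ and $2T_0\ge\frac14$. By the divergence theorem on the two hemispheres, half of the integral equals
$$\int_{\{\xi\cdot z'=0\}}T_0\,d\mathcal H^1=\int_0^{\pi/2}\frac{-\log\sin\theta}{\cos^2\theta}\,d\theta=\frac\pi2 .$$

For general $\xi$, splitting into these two components gives the bound $\pi(e^{-2}+\frac14)^{1/2}$, which is less than $2\pi/3$.
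\end{proof}

\subsection{Upper and lower bounds for the total variation}

\begin{proposition}\label{propoUpper}
If $u$ is nontrivial, then $M\le\frac{16}9\pi+o(1)$.
\end{proposition}

\begin{proof}
Let $p:=M^{-1}\int_{S^2}v$. If $|p|=1$, then $\nu\equiv p$ on $\Omega$. In that case $f$ is a nondecreasing function of $x'\cdot p$, and $u$ is trivial. So $|p|<1$.

For $z\in\Omega$ write
$$w_p(z')=\big(g(z')-\nu(z)\cdot v(z')\big)+(\nu(z)-p)\cdot v(z').$$
The first term is nonnegative, so Lemma \ref{lemKernels} gives
$$T_\alpha*w_p\le\Big(\frac14+o(1)\Big)\gamma+\Big(\frac{2\pi}3+o(1)\Big)|\nu-p|\qquad\mbox{on }\Omega .$$
Multiply by $w_p$ and integrate. By \eqref{eqSphere} with $q=p$, we have $\int w_p\gamma\le X_p<\infty$. Also $w_p=g\,\nu\cdot(\nu-p)\le g|\nu-p|$, and $\int g|\nu-p|^2=M(1-|p|^2)$. Therefore
\begin{equation}\label{eqAbove}
\Big(\frac34-o(1)\Big)X_p\le\Big(\frac{2\pi}3+o(1)\Big)M(1-|p|^2).
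\end{equation}
On the other hand, \eqref{eqSphere} with $q=0$ gives
\begin{equation}\label{eqBelow}
X_p\ge\iint K_\alpha(z\cdot z')\big(g(z)g(z')-v(z)\cdot v(z')\big)\,dz\,dz'\ge\Big(\frac12-o(1)\Big)M^2(1-|p|^2).
\end{equation}
Combining \eqref{eqAbove} and \eqref{eqBelow} and dividing by $M(1-|p|^2)$ proves the claim.
\end{proof}

\begin{lemma}\label{lemIsoperimetric}
For any sequence of normalized minimal cones with $\alpha_j\to0$, we have $\liminf M_j\ge2\pi$.
\end{lemma}

\begin{proof}
We may assume that $M_j$ is bounded and converges, and we drop the index $j$. Let $\bar f$ be the mean of $f$ on $S^2$. For $z\in\Omega$, split the integral defining $(-\Delta)^\alpha f(z)=0$ at $|\xi|=2$. By homogeneity, the outer part is
$$\int_{|\xi|>2}\frac{f(z)-f(\xi)}{|z-\xi|^{3+2\alpha}}\,d\xi=\frac{2\pi}\alpha\big(f(z)-2\bar f\big)+O(1).$$
Hence
\begin{equation}\label{eqAlmostConstant}
f(z)-2\bar f=-\frac\alpha{2\pi}R(z)+O(\alpha),\qquad R(z):={\rm p.v.}\!\int_{|\xi|<2}\frac{f(z)-f(\xi)}{|z-\xi|^{3+2\alpha}}\,d\xi .
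\end{equation}
At a maximum point of $f$ on $S^2$ we have $f(z)=1$ and $f(\xi)\le|\xi|^\alpha$, so $R(z)\ge-C$. This gives $2\bar f\ge1-C\alpha$.

For $|h|\le\frac12$, homogeneity gives $\int_{S^2}|f(z+h)-f(z)|\,dz\le C|h|M$. Consequently $\int_\Omega|R|\le C(1+M)$. By \eqref{eqAlmostConstant}, $f-2\bar f\chi_\Omega\to0$ in $L^1(S^2)$. Integrating this over $S^2$ shows that $\mathcal H^2(\Omega)\to2\pi$.

By compactness in $BV$, a subsequence of the functions $f$ converges in $L^1(S^2)$. The limit has the form $a\chi_E$ with $a\ge1$ and $\mathcal H^2(E)=2\pi$. By the isoperimetric inequality on $S^2$, the perimeter of $E$ is at least $2\pi$. Since $M\ge\int_{S^2}|\nabla_{S^2}f|$, the claim follows from the lower semicontinuity of the total variation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoZero}]
We know from \cite{EKPSS} that $k^*_\alpha\ge3$. Suppose that there are nontrivial minimal cones in $\R^{3+1}$ along a sequence $\alpha_j\to0$. Then Lemma \ref{lemIsoperimetric} and Proposition \ref{propoUpper} give $2\pi\le\frac{16}9\pi$, which is false.
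\end{proof}

\begin{proof}[Proof of Theorem \ref{theoMain}]
By Theorems \ref{theoOne}, \ref{theoClassical} and \ref{theoZero}, we have $k^*_\alpha\ge7$ for $\alpha>\alpha_1$ and $k^*_\alpha\ge4$ for $\alpha<\alpha_0$. Now apply Theorem \ref{theoReduction}.
\end{proof}

\end{document}
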